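\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand\C{\mathbb C}
\newcommand\M{\mathbb M}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\ran{\operatorname{ran}}
\newcommand\Span{\operatorname{span}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}
\title[Polynomial Subalgebras of Reduced Free Products]{Polynomial Subalgebras of Reduced Free Products of Finite Dimensional $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov showed that a nondegenerate tracial reduced free product of finite dimensional $C^*$-algebras has a simple ideal of finite codimension with a unique trace. We prove a structure theorem of this kind for the closure of every unital $*$-subalgebra of the algebraic free product, and of its matrix algebras. The closure is an extension of a subhomogeneous algebra by a finite direct sum of simple algebras, each with a unique trace. This gives necessary and sufficient conditions for simplicity. In particular, every noncommutative unital $*$-subalgebra of a free group algebra generates a nonamenable factor, and its reduced norm closure has a simple ideal of finite codimension with a unique trace.
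\end{abstract}

\maketitle

\section{Introduction and Definitions}

Reduced free products go back to Avitzour \cite{A82} and Voiculescu \cite{V85}. We begin by fixing notation for the case of finite dimensional algebras.

\begin{defi}
Let $A_1,\dots,A_\nu$ be finite dimensional $C^*$-algebras with faithful tracial states $\tau_1,\dots,\tau_\nu$, and let $\cA$ be their algebraic unital free product. Choose an orthonormal basis of each $\ker\tau_\iota$ and call its elements \emph{letters}. A \emph{reduced word} is a product of letters in which neighbours come from different algebras. The free product trace $\tau$ is the state on $\cA$ that vanishes on all nonempty reduced words. The norm closure $\mathfrak A$ of $\cA$ in the GNS representation is the \emph{reduced free product}. The weak closure is denoted by $M$.
\end{defi}

The reduced words are an orthonormal basis of $L^2(M)$. We extend $\tau$ to the matrix algebra $\M_n(M)$ so that $\tau(1)=n$.

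\begin{defi}
A \emph{polynomial subalgebra} is the norm closure $D$ of a unital $*$-subalgebra $\cD\subset\M_n(\cA)$. We write $N$ for its weak closure, and $\cD_m$ for the space of elements of $\cD$ whose entries involve only words of length at most $m$.
\end{defi}

\begin{example}
A countable free group $F$ embeds in $\mathbb Z_2*\mathbb Z_3$. So any subset of $\C F$ generates, together with $1$, a polynomial subalgebra contained in $C^*_r(F)$.
\end{example}

Powers \cite{P75} proved that $C^*_r(F_2)$ is simple and has a unique trace, and Avitzour \cite{A82} extended this to free products with enough unitaries of trace zero. For finite dimensional algebras, Dykema determined $M$ in \cite{D93}. He found the ideals and traces of $\mathfrak A$ for abelian algebras in \cite{D99}, and Ivanov \cite{I06} removed the commutativity assumption. Later work on reduced free products has concerned Robert's selflessness \cite{R25}, which implies stable rank one and strict comparison (see \cite{HKR25,KP26}), and classification \cite{ELN26}. For more general generators, Amrutam, Jekel and Wasilewski \cite{AJW26} derived simplicity and uniqueness of trace from rapid decay and a spectral gap. Amrutam, Chen and Wasilewski \cite{ACW26} derived selflessness from the same hypotheses.

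These results assume either freeness or a spectral gap for the generators. We study all polynomial subalgebras, with no assumption on their generators.

\section{Statement of the Main Result and Preliminaries}

A \emph{trace} will mean a tracial state. We call it finite dimensional if its GNS representation is. A $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded. For finite dimensional algebras, Ivanov's theorem gives the following.

\begin{thm}[{\cite[Theorem 2.6]{I06}}]\label{ivanov}
Let $\nu=2$, and let $A_1=\bigoplus_i\M_{n_i}$ and $A_2=\bigoplus_j\M_{m_j}$, where the units of the summands have traces $\alpha_i$ and $\beta_j$. Suppose that $\dim A_\iota\ge2$ and $\dim A_1+\dim A_2\ge5$. Each pair $(i,j)$ with $\alpha_i/n_i^2+\beta_j/m_j^2\ge1$ gives a quotient $\M_{\max(n_i,m_j)}$ of $\mathfrak A$, which is a direct summand if the inequality is strict. The common kernel of these quotient maps is simple and has a unique trace.
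\end{thm}

Let $w$ be the smallest trace of a minimal projection in any $A_\iota$. Let $\mathsf S$ be the set of finite sums of traces of such projections, including $0$. Note that $\mathsf S\cap[0,n]$ is finite. Our main result is:

\begin{thm}\label{main}
Let $\cD$ be any unital $*$-subalgebra of $\M_n(\cA)$. There are an integer $0\le\ell\le n/w$, central projections $z_0,\dots,z_\ell$ of $N$ with sum $1$, and closed ideals $I_1,\dots,I_\ell$ of $D$ with the following properties.
\begin{enumerate}
\item $Nz_0$ is subhomogeneous, and $Nz_1,\dots,Nz_\ell$ are nonamenable $\mathrm{II}_1$ factors.
\item For $j\ge1$, the ideal $I_j$ is simple, has a unique trace, and is weakly dense in $Nz_j$.
\item Put $I=I_1\oplus\dots\oplus I_\ell$. Then $D/I$ is subhomogeneous and $D(1-z_0)/I$ is finite dimensional. In particular, if $Nz_0$ is finite dimensional, then $I$ has finite codimension in $D$.
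\item The infinite dimensional extremal traces of $D$ are exactly the traces $\tau(z_j\,\cdot)/\tau(z_j)$, $1\le j\le\ell$.
\item For $j\ge1$, $z_j$ is the range projection of an element of $\M_n(\cA)$. Moreover $z_j\in\M_n(\mathfrak A)$ and $\tau(z_j)\in\mathsf S$.
\end{enumerate}
\end{thm}

For a unital finite dimensional $*$-representation $\pi$ of $\cD$, put
$$g_m(\pi)=\sum_e\Tr\pi(ee^*),$$
where $e$ runs over an orthonormal basis of $\cD_m$. The growth of these numbers replaces the inequality in Theorem \ref{ivanov}. We recover that inequality at the end of Section 4.

\begin{cor}\label{crit}
Such a representation $\pi$ extends to $D$ if and only if $g_m(\pi)^{1/m}\to1$. If $\dim D=\infty$, the following are equivalent:
\begin{enumerate}
\item $D$ is simple;
\item $D$ has a unique trace;
\item $N$ is a factor, and there is no $\pi$ with $g_m(\pi)^{1/m}\to1$;
\item $(D,\tau/n)$ is selfless in the sense of \cite{R25}.
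\end{enumerate}
\end{cor}

For free groups, factoriality is automatic.

\begin{cor}\label{free}
Let $F$ be a countable free group and let $\cD\subset\C F$ be a noncommutative unital $*$-subalgebra. Then $\cD$ generates a nonamenable $\mathrm{II}_1$ factor in $L(F)$. Its closure in $C_r^*(F)$ has a smallest nonzero closed ideal. This ideal is simple, has a unique trace, and has finite codimension.
\end{cor}

The next examples show the limits of the theorem.

\begin{example}
(a) The bound on $\ell$ can be attained. Take $\cA=\C[\mathbb Z_2*\mathbb Z_3]$ and $\cD=\sum_ip_i\M_n(\cA)p_i$, where $p_1,\dots,p_{3n}$ are orthogonal minimal projections of $\M_n(\C\mathbb Z_3)$.

(b) Let $u$ be a generator of $F_2$, and let $f$ be a real continuous function on the circle whose zero set $Z$ has measure zero. The algebra $J=\overline{f(u)C_r^*(F_2)f(u)}$ is weakly dense in $L(F_2)$. It is an ideal of $D=C^*(u)+J$, and $D/J\cong C(Z)$. If $f$ is a trigonometric polynomial, then $D$ is a polynomial subalgebra, so every finite codimension occurs in Corollary \ref{free}. If $Z$ is infinite, we see that Theorem \ref{main} fails for general $C^*$-subalgebras.

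(c) Ivanov also allows infinite dimensional summands that contain a diffuse abelian subalgebra. Theorem \ref{main} does not extend to these. Let $Q$ be any unital $C^*$-algebra with a faithful trace, let $A_1=C(\mathbb T)\otimes Q$ and $A_2=\M_2$, and let $u$ generate $C(\mathbb T)$. Then $A_1+(1-u)\cA(1-u)^*$ is weakly dense in the factor $M$. As in (b), its norm closure has $Q$ as a proper quotient.
\end{example}

Our proof uses traciality, and we do not settle the analogous question for nontracial states. Besides standard facts, we will use the following results.

\begin{thm}[{\cite[Section 3]{DHR97}}]\label{rd}
There is a constant $C$ such that $\|x\|\le C(m+1)^{3/2}\|x\|_2$ whenever the entries of $x\in\M_n(\cA)$ involve only words of length at most $m$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.2]{B74}}]\label{bergman}
Every submodule of a free left $\cA$-module is isomorphic to a direct sum of modules $\cA e$, where each $e$ is a minimal projection of some $A_\iota$.
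\end{thm}

\begin{thm}[{\cite[Section 6.2]{BO08}}]\label{amen}
Let $\sigma$ be a trace on a unital $C^*$-algebra $D\subset B(H)$. The functional $\sigma^\sharp(x\otimes y)=\sigma(xy)$ on $D\odot D^{\mathrm{op}}$ is continuous for the minimal norm if and only if $\sigma$ extends to a state $\omega$ on $B(H)$ with $\omega(bx)=\omega(xb)$ for $b\in D$ and $x\in B(H)$. Such traces are called amenable. A trace that generates an amenable von Neumann algebra is amenable.
\end{thm}

\begin{thm}[Kato--Rosenblum, {\cite[Chapter X, \S4]{K76}}]\label{kato}
Let $a,b$ be bounded self-adjoint operators with $a-b$ of finite rank. If $\eta$ is absolutely continuous for $a$, then $e^{-isb}e^{isa}\eta$ converges in norm as $s\to\infty$.
\end{thm}

\section{Beginning of the Proof -- A Single Operator}

In this section we study the representations of a Cuntz--Toeplitz algebra in which one given operator has an eigenvector. Free products return in Section 4.

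Let $\cF$ be the $\ell^2$-space of finite words in the symbols $1,\dots,d$. Let $\Omega$ be the basis vector of the empty word, and let $\cF_m$ be the span of the words of length at most $m$. Define isometries by $l_u\delta_v=\delta_{uv}$ and $r_u\delta_v=\delta_{vu}$. Fix $k$ and put
$$\cH=\C^k\otimes\cF,\qquad\cT=\M_k\otimes C^*(l_1,\dots,l_d).$$
We write $l_u,r_u$ for $1\otimes l_u,1\otimes r_u$ as well. A \emph{polynomial} is an element of the dense $*$-subalgebra $\M_k\otimes\Span\{l_ul_v^*\}$ of $\cT$. For $x\in B(\cH)$ set
$$\Theta(x)=\sum_{i=1}^dr_ixr_i^*,\qquad\Delta(x)=x-\Theta(x).$$
The map $\Theta$ is a $*$-homomorphism and $\Theta^m(x)\to0$ strongly, so $\Delta$ is injective. Since $\Delta(l_ul_v^*)=1\otimes|\delta_u\rangle\langle\delta_v|$, an operator $x$ is a polynomial exactly when $\Delta(x)$ has finitely many nonzero entries.

\begin{defi}
A subspace $W\subset\cF$ is \emph{admissible} if it is finite dimensional, contains $\Omega$, and is invariant under all $r_i^*$. A self-adjoint operator $x$ is \emph{rational over $W$} if $\ran\Delta(x)\subset\C^k\otimes W$. The least dimension of such an admissible $W$ is the \emph{order} of $x$.
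\end{defi}

This definition is modelled on the finite rank criteria for rationality in \cite{DR97,M21}. The rational operators form a real vector space containing the self-adjoint polynomials.

\begin{lemma}\label{rat}
Let $x$ be rational over $W$, and let $(f_\alpha)$ be a basis of $W$.
\begin{enumerate}
\item For $f\in W$, the norm of the length $m$ part of $f$ decays exponentially in $m$. The series $L_f=\sum_uf(u)l_u$, summed by length, converges in norm. There are $x_{\alpha\beta}\in\M_k$ with
$$x=\sum_{\alpha,\beta}x_{\alpha\beta}\otimes L_{f_\alpha}L_{f_\beta}^*\in\cT.$$
\item If $x$ is invertible, then $\Omega$ and the coordinates of the vectors in $x^{-1}(\C^k\otimes W)$ span an admissible space $W'$ with $\dim W'\le k^2\dim W+1$. The operator $x^{-1}$ is rational over $W'$.
\item If $x\ge0$, then its kernel and range projections are rational.
\end{enumerate}
\end{lemma}

\begin{proof}
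(1) Let $\epsilon_m$ be the maximum over unit vectors $f\in W$ of
$$\sum_{|u|=m}\|r_u^*f\|^2=\sum_{|v|\ge m}|f(v)|^2.$$
Then $\epsilon_m\to0$ and $\epsilon_{m+m'}\le\epsilon_m\epsilon_{m'}$, so the decay is exponential. If $f$ is supported on words of a single length, then $\|L_f\|=\|f\|$. This proves convergence. Finally $\Delta(L_fL_g^*)=|f\rangle\langle g|$, and $\Delta$ is injective.

(2) We have $xr_i^*=r_i^*x-r_i^*\Delta(x)$. For $\eta\in\C^k\otimes W$ this gives
$$xr_i^*x^{-1}\eta=r_i^*\eta-r_i^*\Delta(x)x^{-1}\eta\in\C^k\otimes W.$$
So $W'$ is admissible. The projection $\Delta(1)$ onto $\C^k\otimes\Omega$ equals $x\Delta(x^{-1})+\Delta(x)\Theta(x^{-1})$. Hence $\ran\Delta(x^{-1})\subset x^{-1}(\C^k\otimes W)$.

(3) The kernel projection is the strong limit of $(1+jx)^{-1}$, and by (2) these operators have bounded order. A self-adjoint $y$ has order at most $r$ if and only if any $r+1$ vectors, chosen from $\Omega$ and the coordinates of the vectors $r_u^*\Delta(y)\eta$ with $\eta\in\cH$, are linearly dependent. This condition passes to strong limits.
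\end{proof}

A unital representation $\pi$ of $\cT$ acts on a space $\C^k\otimes H$, with $\pi(l_u)=1\otimes S_u$. It is \emph{finitely correlated} if $H$ has a finite dimensional cyclic subspace $K$ that is invariant under all $S_i^*$. The idea that the kernels in the next lemma should be small is due to Paschke \cite{P99}, who conjectured a statement of this type for free groups.

\begin{lemma}\label{ker}
Let $x\ge0$ be rational of order at most $r$ and injective on $\cH$. Put $r'=k^2r+1$. Let $\pi$ be a unital representation of $\cT$, and let $p$ be the projection onto $\ker\pi(x)$. Then $p\pi(\cT)''p$ is finite dimensional. If $\ran p$ contains a cyclic vector $\xi$, then $\pi$ is finitely correlated, with $\xi\in\C^k\otimes K$ and $\dim K\le kr'$.
\end{lemma}

\begin{proof}
The operators $x_j=(1+jx)^{-1}$ tend strongly to $0$ on $\cH$. They are rational over spaces $W_j$ of dimension at most $r'$. Fix $m$, and let $\phi\in\cF_m\cap W_j^\perp$ and $f\in W_j$. In the expansion of $L_\phi^*L_f$, the coefficient of $l_v$ is
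$$\sum_u\overline{\phi(u)}f(uv)=\langle r_v^*f,\phi\rangle=0.$$
Thus $L_\phi^*L_f\in\Span\{l_u^*:|u|\le m\}$. By Lemma \ref{rat}(1),
\begin{equation}\label{fin}
L_\phi^*x_jL_\phi\in\M_k\otimes\Span\{l_u^*l_v:|u|,|v|\le m\}.
\end{equation}

Along a subsequence, the spaces $\cF_m\cap W_j^\perp$ converge to a subspace $Y\subset\cF_m$ of codimension at most $r'$. Write $\phi\in Y$ as the limit of vectors $\phi_j\in\cF_m\cap W_j^\perp$. The operators $L_{\phi_j}^*x_jL_{\phi_j}$ tend strongly to $0$ inside the fixed finite dimensional space \eqref{fin}, so they tend to $0$ in norm. Since $p\le\pi(x_j)$, we get $\pi(L_\phi)^*p=0$.

As $m$ was arbitrary, the operators $\pi(l_u)^*p$ span a space of dimension at most $r'$. Hence the compressions of the polynomials by $p$ form a finite dimensional space, which is weakly dense in $p\pi(\cT)''p$. For $K$, take the span of the coordinates of the vectors $\pi(l_u)^*\xi$.
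\end{proof}

We recall the structure of a finitely correlated representation (see \cite{DKS01}). Put $E=(K+\sum_iS_iK)\ominus K$, so that $\dim E\le d\dim K$. The space $K^\perp$ is invariant under the $S_i$, and $S_i^*E\subset K$. So the spaces $S_uE$ are orthogonal to each other and to $K$. Together with $K$ they span a reducing subspace, which must be $H$. Thus
$$H=K\oplus(\cF\otimes E),\qquad S_i=l_i\otimes1\ \text{ on }\cF\otimes E.$$
For $x\in B(\cH)$, let $\tilde x=0\oplus(x\otimes1_E)$ on $\C^k\otimes H$. If $x$ is as in Lemma \ref{rat}(1) and $P_K$ is the projection onto $K$, then
\begin{equation}\label{pert}
\pi(x)-\tilde x=\sum_{\alpha,\beta}x_{\alpha\beta}\otimes\pi(L_{f_\alpha})P_K\pi(L_{f_\beta})^*.
\end{equation}
This operator has rank at most $k\dim W\dim K$. By density,
\begin{equation}\label{cpt}
\pi(x)-\tilde x\ \text{ is compact for every }x\in\cT.
\end{equation}

Put $U_m=\C^k\otimes(K\oplus(\cF_m\otimes E))$. Then $\pi(l_i)$ and $\pi(l_i)^*$ map $U_m$ into $U_{m+1}$. Let $a$ be a self-adjoint polynomial, rational over $\cF_L$. By \eqref{pert}, $\pi(a)-\tilde a$ is supported on $U_L$. Let $\cV$ be the smallest closed $\tilde a$-invariant subspace containing $U_L$. It is also the smallest such subspace for $\pi(a)$, and $\pi(a)=\tilde a$ on $\cV^\perp$.

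The \emph{singular subspace} of a self-adjoint operator is the orthogonal complement of its absolutely continuous subspace. The next lemma rests on the algebraicity of Green functions on trees, as in \cite{A88,SS13}.

\begin{lemma}\label{spec}
Let $a$ be a self-adjoint polynomial and $z$ a rational projection. Suppose that $a=az$ and that $a$ has no eigenvector in $z\cH$. Let $\pi$ be finitely correlated.
\begin{enumerate}
\item The operator $a$ is absolutely continuous on $z\cH$.
\item The singular subspace of the restriction of $\pi(a)$ to $\ran\pi(z)$ has finite dimension, bounded in terms of $a$, $z$ and $\dim K$ only.
\item The dimension of the orthogonal projection of $\cV$ to $U_m$ grows at most polynomially in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\C^k\otimes\cF_L$. For $\zeta$ in the upper half plane $\C_+$, let $G(\zeta)=P(\zeta-a)^{-1}P$ and $\Gamma=\zeta G$. We have $a=\Theta(a)+\Delta(a)$ and
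$$(\zeta-\Theta(a))^{-1}=\zeta^{-1}\Delta(1)+\Theta((\zeta-a)^{-1}).$$
The resolvent identity therefore gives, on $P\cH$,
$$\Gamma=(\Delta(1)+\theta(\Gamma))(1+\zeta^{-1}\Delta(a)\Gamma),\qquad\text{where }\theta(y)=P\Theta(y)P.$$
This is a square system of polynomial equations for the entries of $\Gamma$. As $\zeta\to\infty$, its Jacobian matrix tends to $\mathrm{id}-\theta$, which is invertible because $\theta$ is nilpotent. So the field generated over $\C(\zeta)$ by the entries of $G$ has no nonzero $\C(\zeta)$-derivation. It is therefore a finite extension of $\C(\zeta)$.

Let $\Sigma$ be the compact Riemann surface of this field. The elements of the field are obtained by composing meromorphic functions on $\Sigma$ with a fixed section $\C_+\to\Sigma$ of the map $\zeta$. Suppose that the Cauchy transform of a positive measure lies in the field. It is then bounded near each real point that is not the image of one of its poles on $\Sigma$. So the singular part of the measure is carried by the images of these poles. Since $L$ can be taken arbitrarily large, $a$ has no singular continuous spectrum. This proves (1).

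For (2), fix $L$ and put $X=\pi(a)-\tilde a$. The compression of $(\zeta-\tilde a)^{-1}$ to $U_L$ is $G_0=\zeta^{-1}\oplus(G\otimes1_E)$. The compression of $(\zeta-\pi(a))^{-1}$ is $(1-G_0X)^{-1}G_0$. By Cramer's rule, its trace is a quotient of two polynomials of degree at most $\dim U_L$ in $\zeta^{-1}$ and the entries of $G$. The number of poles of this trace on $\Sigma$ is thus bounded in terms of $a$ and $\dim U_L$, whatever $X$ is.

This trace is the Cauchy transform of a scalar spectral measure for $\pi(a)|_{\cV}$. So the singular subspace in $\cV$ is a sum of boundedly many eigenspaces, each of dimension at most $\dim U_L$. On $\cV^\perp$ we have $\pi(a)=\tilde a$, so by (1) the singular vectors there lie in $\ker\tilde z$. The projection $\pi(z)$ maps them into $\ran(\pi(z)-\tilde z)$, whose dimension is bounded by \eqref{pert}. This proves (2).

For (3), note that $\cV$ is the closed span of $\C^k\otimes K$ and the spaces $((\zeta-a)^{-1}P\cH)\otimes E$ for real $\zeta>\|a\|$. By Lemma \ref{rat}(2), each coordinate $f$ of a vector in $(\zeta-a)^{-1}P\cH$ lies in an admissible space of dimension at most some fixed $r$. Choose a basis of that space. Then $f(u)=\langle r_u^*f,\Omega\rangle$ is the value of a universal polynomial of degree $|u|+2$ at $dr^2+2r$ numbers, namely the entries of the $r_i^*$, of $f$, and of $\langle\,\cdot\,,\Omega\rangle$. So the truncations to $\cF_m$ of all these $f$ span a space whose dimension is at most the number of monomials of degree at most $m+2$ in $dr^2+2r$ variables.
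\end{proof}

We end the section with an obstruction to amenability. The use of central states for this purpose is in the spirit of \cite{BC15}.

\begin{prop}\label{central}
Let $D\subset\cT$ be a $C^*$-subalgebra with a unit, and let $\sigma$ be an extremal trace on $D$ that is amenable. Suppose that $D$ contains a self-adjoint polynomial $a$ with no nonzero eigenvalue on $\cH$ and with $\sigma(a^2)\ne0$. Then $\sigma$ is finite dimensional.
\end{prop}

\begin{proof}
By Theorem \ref{amen}, $\sigma$ extends to a state $\omega$ on $\cT$ with $\omega(bx)=\omega(xb)$ for $b\in D$. Let $\mu$ be the distribution of $a$ under $\sigma$. For $x\ge0$ and continuous $f\ge0$ we have $0\le\omega(f(a)x)\le\|x\|\int f\,d\mu$. Since $\cT$ is separable, there is a measurable family of states $\omega_t$ on $\cT$ with
$$\omega(f(a)x)=\int f(t)\,\omega_t(x)\,d\mu(t).$$
It follows that $\omega_t((a-t)^2)=0$ for almost every $t$. Fix such a $t\ne0$, and let $(\pi_t,\xi_t)$ be the GNS representation of $\omega_t$. It is finitely correlated, by Lemma \ref{ker} applied to $(a-t)^2$.

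The cyclic vector $\xi_t$ has a nonzero component in every nonzero subrepresentation of $\pi_t$. So $a$ has the eigenvalue $t$ in each of them. In particular $\pi_t$ does not contain the identity representation on $\cH$. It therefore kills the compact operators, and $\sum_iS_iS_i^*=1$.

For $x\in C^*(l_1,\dots,l_d)$, put $\rho(x)=\sum_il_ixl_i^*$ and $c_m(x)=\frac1m\sum_{j=0}^{m-1}\rho^j(x)$. On this algebra, $\omega_t$ is given by a density matrix $\gamma$ on $K$. The state $\omega_t\circ\rho$ is given by $\sum_iS_i^*\gamma S_i$, which is again a density matrix on $K$. Since $K$ is finite dimensional, the states $\omega_t\circ c_m$ converge to a state $\phi_t$ given by a density matrix on $K$.

We claim that $\phi_t$ does not depend on $t$. Since $l_i\rho^j(x)=\rho^{j+1}(x)l_i$, the sequence $c_m(x)$ asymptotically commutes in norm with every element of $\cT$. For $x\ge0$, a limit point of the functionals $b\mapsto\omega(bc_m(x))$ is therefore a positive tracial functional on $D$ dominated by $\|x\|\sigma$. By extremality, it is a multiple of $\sigma$. Taking $b=f(a)$ with $f(0)=0$, we see that $\phi_t(x)$ is constant for almost every $t\ne0$. By separability, there is one state $\phi$ with $\phi_t=\phi$ for almost every $t\ne0$.

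For each such $t$, the representations $\mathrm{id}\otimes\pi_\phi$ and $\pi_t$ of $\cT$ have a common nonzero subrepresentation. So $t$ is an eigenvalue of $a$ in the separable representation $\mathrm{id}\otimes\pi_\phi$. There are only countably many such eigenvalues, and $\mu\ne\delta_0$. Hence $\mu$ has an atom at some $t\ne0$.

Let $p\in D^{**}\subset\cT^{**}$ be the spectral projection of $a$ at this $t$. By Lemma \ref{ker}, $pD^{**}p$ is finite dimensional. So the finite factor $\pi_\sigma(D)''$ has a nonzero finite dimensional corner, and is itself finite dimensional.
\end{proof}

\section{The General Case}

We first place the free product in the setting of Section 3.

\begin{lemma}\label{model}
For suitable $k$ and $d$, there is a faithful normal, possibly nonunital, representation of $\M_n(M)$ on $\cH$ with the following properties.
\begin{enumerate}
\item The elements of $\M_n(\cA)$ act as polynomials.
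\item If the range of a projection $p\in\M_n(M)$ contains a nonzero finitely supported vector, then $py=y$ for some nonzero $y\in\M_n(\cA)$.
\item Range projections of elements of $\M_n(\cA)$ are rational and lie in $\M_n(\mathfrak A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the algebra $\C$ if necessary, assume $\nu\ge2$. Embed each $A_\iota$, preserving the trace, in its own copy of $A_1\otimes\dots\otimes A_\nu\otimes\C^2$. Let $\mathcal B\supset\cA$ be the algebraic free product of these copies. Extend the letters of $A_\iota$ to letters $c^\iota_1,\dots,c^\iota_g$ of the larger algebra. A reduced word of $\mathcal B$ either lies in $\cA$ or is orthogonal to it. So the conditional expectation $\mathbb E$ onto $M$ maps $\mathcal B$ to $\cA$.

Take as symbols the $d=g(\nu-1)$ pairs $(j,\delta)$ with $1\le j\le g$ and $0\ne\delta\in\mathbb Z_\nu$. Index a basis of $\C^{\nu g+1}$ by the pairs $(\iota,j)$ and one more index $*$. Embed $L^2(\mathcal B)$ in $\C^{\nu g+1}\otimes\cF$ by $1\mapsto e_*\otimes\Omega$ and
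$$c^{\iota_1}_{j_1}\cdots c^{\iota_m}_{j_m}\longmapsto e_{(\iota_1,j_m)}\otimes\delta_{(j_1,\iota_2-\iota_1)\cdots(j_{m-1},\iota_m-\iota_{m-1})}.$$
The only basis vectors missed are $e_*\otimes\delta_u$ with $u$ nonempty. Let $M$ act as zero on them.

On reduced words of length at least two, left multiplication by $c\in A_\iota$ adds, changes or deletes the first letter, by a rule that depends only on that letter. Hence $cr_i\eta=r_ic\eta$ for $\eta\perp\C^{\nu g+1}\otimes\Omega$. So $\Delta(c)$ has finitely many nonzero entries. Tensoring with $\C^n$ gives (1).

A vector as in (2) is a column $v\in\mathcal B^n$ with $pv=v$, and we take $y=\mathbb E(vv^*)$.

For (3), the range projection $q$ of $y$ is rational by Lemma \ref{rat}(3) applied to $yy^*$. Its columns, regarded as vectors, lie in $q(\C^k\otimes\Omega)=\Delta(q)(\C^k\otimes\Omega)$. They decay exponentially by Lemma \ref{rat}(1). By Theorem \ref{rd}, the expansion of $q$ by word length converges in norm.
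\end{proof}

From now on $\M_n(M)$ acts on $\cH$ in this way, so that $D\subset\cT$. The next lemma adapts the finite rank commutator method of \cite{L93,MSY19}. See also \cite{ACSY21} for ranks in free products.

\begin{lemma}\label{rank}
The range projection of any $y\in\M_n(\cA)$ has trace in $\mathsf S$. Consequently, the supremum of the range projections of any family in $\M_n(\cA)$ is the range projection of a finite sum $\sum_i y_iy_i^*$ with the $y_i$ in the family.
\end{lemma}

\begin{proof}
We first show that $\mathrm{Tor}_1^{\cA}(M,Y)=0$ for every left $\cA$-submodule $Y\subset M^n$. Let $\mathcal K_\iota$ be the kernel of $\cA\otimes\cA\to\cA\otimes_{A_\iota}\cA$. It is a bimodule direct summand, because $A_\iota$ is a sum of matrix algebras. A derivation on $\cA$ is the same as a family of derivations on the $A_\iota$. So we have the standard projective bimodule resolution
$$0\to\textstyle\bigoplus_\iota\mathcal K_\iota\to\cA\otimes\cA\to\cA\to0.$$
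Thus $\mathrm{Tor}_1^\cA(M,Y)$ consists of the tuples $(t_\iota)$ in the algebraic tensor product $M\otimes Y$ with
$$\textstyle\sum_\iota t_\iota=0,\qquad t_\iota\in\Span\{uc\otimes v-u\otimes cv:c\in A_\iota\}.$$
Taking coordinates, we may assume $Y=M$.

For $t=\sum u\otimes v$ and $T\in B(L^2(M))$, write $t\#T=\sum uTv$. Then $t_\iota\#T=0$ if $T$ commutes with $A_\iota$. Let $Q_\kappa$ be the projection onto the span of the words ending in a letter of $A_\kappa$, and let $Q_0$ be the projection onto $\C1$. The projection $Q_\kappa$ commutes with $A_\iota$ for $\iota\ne\kappa$, and $Q_\kappa+Q_0$ commutes with $A_\kappa$. Hence
$$0=\textstyle\sum_\iota t_\iota\#Q_\kappa=t_\kappa\#Q_\kappa=-t_\kappa\#Q_0.$$
The map $t\mapsto t\#Q_0$ is injective, so $t_\kappa=0$, as required.

Now let $q$ be the range projection of $y^*$, which has the same trace as that of $y$. Working with row vectors, put $L=\{x\in\cA^n:xq=x\}$. Then $\cA^n/L\cong\cA^n(1-q)\subset M^n$. By the first part, $M\otimes_\cA L\to M^n$ is injective. Its image lies between $M^ny$ and $M^nq$, so it has von Neumann dimension $\tau(q)$ in the sense of \cite[Chapter 6]{L02}. By Theorem \ref{bergman}, this dimension is also a sum of traces of minimal projections of the $A_\iota$. So $\tau(q)\in\mathsf S$.

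The last assertion follows because $\mathsf S\cap[0,n]$ is finite.
\end{proof}

For $t=\sum x_i\otimes y_i\in\cD\odot\cD^{\mathrm{op}}$, let $\Lambda(t)$ be the operator $b\mapsto\sum x_iby_i$ on $L^2(N)$. We need the Akemann--Ostrand property \cite{AO75}:
\begin{equation}\label{ao}
\|\Lambda(t)\|_{\mathrm{ess}}\le\|t\|_{\min}.
\end{equation}
We recall the usual argument. Define an isometry $V:L^2(M)\to L^2(M)\otimes L^2(M)$ by sending a reduced word of length $m$ to $(m+1)^{-1/2}\sum u\otimes v$, summed over its $m+1$ splittings $uv$. For $c\in A_\iota$, the operator $Vc-(c\otimes1)V$ changes total length by at most one and has norm $O(m^{-1/2})$ on words of length $m$. So it is compact. The same holds for right multiplications and the second tensor factor. Applying this entrywise, we see that $\Lambda(t)$ is a compression of $t$ modulo compact operators.

The next lemma uses \eqref{ao} to produce compact operators, as in \cite{O04}. It then uses rapid decay to pass from $L^2$-convergence to norm convergence, as in \cite{AJW26}.

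\begin{lemma}\label{gap}
Let $\sigma$ be an extremal trace on $D$ that is not amenable. Then $\sigma=\tau(z_\sigma\,\cdot)/\tau(z_\sigma)$ for a minimal central projection $z_\sigma$ of $N$. Moreover, there is a nonzero $h_\sigma\in D\cap Nz_\sigma$ with the following property. If $\pi$ is a representation of $D$ with cyclic vector $\xi$ and $\pi(h_\sigma)\ne0$, then $\dim\pi(\cD_m)\xi$ grows exponentially in $m$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the norm closure of the image of $\Lambda$. The functional $\sigma^\sharp$ is the vector state of $1$ for the left and right actions on $L^2(D,\sigma)$. By Theorem \ref{rd},
$$|\sigma^\sharp(t)|^{2m}\le\sigma^\sharp((t^*t)^m)=\sigma(\Lambda(t^*t)^m1)\le C_t\,m^{3/2}\|\Lambda(t)\|^{2m}.$$
Letting $m\to\infty$, we see that $\sigma^\sharp$ defines a state on $\mathcal C$. This state is pure because $\sigma$ is extremal.

Since $\sigma$ is not amenable, there is an element $t=t_0^*t_0$ of $\cD\odot\cD^{\mathrm{op}}$ with $\sigma^\sharp(t)>\|t\|_{\min}$. By \eqref{ao}, the spectrum of $\Lambda(t)$ above $\|t\|_{\min}$ consists of isolated eigenvalues of finite multiplicity. One of them, say $\lambda$, has a spectral projection $P\in\mathcal C$ with $\sigma^\sharp(P)>0$.

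So the irreducible representation of $\mathcal C$ on $L^2(D,\sigma)$ does not kill the compact operators in $\mathcal C$. It is therefore equivalent to a subrepresentation of $L^2(N)$. The commutant of $\mathcal C$ is the centre of $N$. Hence this subrepresentation is $L^2(Nz_\sigma)$ for a minimal central projection $z_\sigma$, and $Pz_\sigma\ne0$. It follows that $\sigma$ is the trace of the factor $Nz_\sigma$.

Put $t_m=\big(1-\|\Lambda(t)\|^{-2}(t-\lambda)^2\big)^m$. By functional calculus, there is $\kappa<1$ with
$$\|\Lambda(t_m)-P\|\le\kappa^m,\qquad\|t_m\|_{\min}\le\kappa^m.$$
The range of $P$ is finite dimensional, so it equals $P\cD$. It is also invariant under $z_\sigma$. Choose $b\in\cD$ with $0\ne h_\sigma=Pb\in L^2(Nz_\sigma)$. The elements $\Lambda(t_m)b\in\cD$ have length $O(m)$, and their successive differences have $L^2$-norm $O(\kappa^m)$. By Theorem \ref{rd}, they converge in operator norm. Thus $h_\sigma\in D$.

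Finally, let $\pi$ and $\xi$ be as in the statement. Choose $\eta_1,\eta_2\in\pi(\cD)\xi$ with $\langle\pi(h_\sigma)\eta_1,\eta_2\rangle\ne0$. Write $t_m=\sum x_i\otimes y_i$ with $x_i,y_i\in\cD$ of length $O(m)$, and put
$$Y_m=\sum_i\pi(y_i)\,|\eta_1\rangle\langle\eta_2|\,\pi(x_i).$$
The flip is isometric on $D\otimes_{\min}D^{\mathrm{op}}$, so the Hilbert--Schmidt norm of $Y_m$ is $O(\kappa^m)$. On the other hand,
$$\Tr(\pi(b)Y_m)=\langle\pi(\Lambda(t_m)b)\eta_1,\eta_2\rangle$$
has a nonzero limit. By the Cauchy--Schwarz inequality, the rank of $Y_m$ is eventually at least a positive constant times $\kappa^{-2m}$. Its range lies in $\pi(\cD_{Cm})\xi$ for a constant $C$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be the central projection of the type $\mathrm{II}$ part of $N$, and let $z_0=1-z\in N$. We write $z^\perp$ for $1_\cH-z$.

\smallskip
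\emph{Step 1: the type $\mathrm I$ part.} Let $\cI_j$ be the $*$-ideal of $\cD$ generated by the values on $\cD$ of the standard polynomial
$$\sum_{\gamma\in\mathrm{Sym}(2j)}\operatorname{sgn}(\gamma)\,x_{\gamma(1)}\cdots x_{\gamma(2j)}.$$
By the Amitsur--Levitzki theorem, this polynomial vanishes on $\M_i$ exactly when $i\le j$. So the weak closure of $\cI_j$ is $Ne_j$, where $N(1-e_j)$ is the sum of the parts of type $\mathrm I_i$ with $i\le j$.

The projections $e_j$ decrease to $z$. By Lemma \ref{rank}, each is the range projection of an element of $\cI_j$, and their traces lie in a finite set. Hence there is $j_0$ with $e_j=z$ for all $j\ge j_0$. So $Nz_0$ is subhomogeneous, $\tau(z)\in\mathsf S$, and $z$ is rational. If $z=0$, the theorem holds with $\ell=0$. Assume that $z\ne0$.

\smallskip
\emph{Step 2: diffuse elements.} Call a self-adjoint $a\in\cD\cap Nz$ \emph{diffuse} if it has no eigenvector in $z\cH$. We claim that for $j\ge j_0$ the ideal $\cI_j$ is spanned by its diffuse elements.

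Let $\varepsilon>0$ be smaller than all gaps in $\mathsf S\cap[0,n]$. Choose a self-adjoint $x\in Nz$ whose distribution in $Nz$ has no atoms. Convergence in $\|\cdot\|_2$ implies weak convergence of distributions. So if $a=a^*\in\cI_j$ and $\|a-x\|_2$ is small enough, all eigenprojections of $a$ in $Nz$ have trace less than $\varepsilon$.

The range projection of $a$ then has trace in $(\tau(z)-\varepsilon,\tau(z)]$. For $t\ne0$, the range projection of $a-t\in\M_n(\cA)$ has trace in $(n-\varepsilon,n]$. By Lemma \ref{rank}, these traces equal $\tau(z)$ and $n$. So $a$ is diffuse. Since $\cI_j$ is weakly dense in $Nz$, such elements $a$ form a nonempty $\|\cdot\|_2$-open subset of the self-adjoint part of $\cI_j$. This proves the claim.

\smallskip
\emph{Step 3: the ideal $I$.} Let $a$ be diffuse. Consider an irreducible representation of $Dz$ on a space $H_0$, in which $a$ has a unit eigenvector $\xi$ with eigenvalue $t$. Extend the vector state of $\xi$ from $Dz$ to $\cT$, and let $\pi$ be its GNS representation. We identify $H_0$ with $\overline{\pi(D)\xi}\subset\ran\pi(z)$.

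The operator $(a-t)^2+z^\perp$ is injective on $\cH$, is rational of order bounded independently of $t$, and kills $\xi$. By Lemmas \ref{ker} and \ref{spec}(2), there is a constant $c(a)$ such that
\begin{equation}\label{bound}
\begin{gathered}
\pi\text{ is finitely correlated, and the singular subspace}\\
\text{of }\pi(a)|_{H_0}\text{ has dimension at most }c(a).
\end{gathered}
\end{equation}
In particular, every finite dimensional irreducible representation of $Dz$ has dimension at most $c(a)$.

Fix $j\ge\max(j_0,c(a))$, and put $\cI=\cI_j$ and $I=\overline{\cI}$. This is an ideal of both $D$ and $Dz$, and it is weakly dense in $Nz$. It has no nonzero finite dimensional representation, since an irreducible one would extend to $Dz$ and then kill $\cI_j$. The quotient $D/I$ satisfies the standard identity, so it is subhomogeneous.

Now take a diffuse $a\in\cI$. Let $p\in\cT^{**}$ be the difference of $z$ and the unit of $I^{**}$. Then $Dz/I\cong pDp$, and $p$ lies under the kernel projection of $a^2+z^\perp$ in $\cT^{**}$. By Lemma \ref{ker}, $Dz/I$ is finite dimensional. Also, $D/I$ embeds in $Dz_0\oplus(Dz/I)$. So $I$ has the properties in (3).

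\smallskip
\emph{Step 4: if a closed ideal $J$ of $I$ is weakly dense in $Nz$, then $J=I$.} Suppose not. By Step 2, there is a diffuse $a\in\cI\setminus J$. Choose an irreducible representation of $Dz/J$ in which $a$ has a nonzero eigenvalue, and let $H_0$ and $\pi$ be as in Step 3. This representation is nonzero on $I$, so $\dim H_0=\infty$. By \eqref{bound}, $H_0$ contains a unit vector $\eta$ that is absolutely continuous for $\pi(a)$.

The vectors $\eta_s=e^{is\pi(a)}\eta\in H_0$ tend weakly to $0$ as $s\to\infty$. By Theorem \ref{kato}, there is a vector $\eta'$ with $\|\eta_s-e^{is\tilde a}\eta'\|\to0$. Define a normal positive functional on $N$ by $\psi(y)=\langle\tilde y\eta',\eta'\rangle$. For $x\in J$, the operator $\pi(z-x)$ is the identity on $H_0$. So \eqref{cpt} gives
$$\psi\big(e^{-isa}(z-x)e^{isa}\big)\longrightarrow1.$$

Since $\psi$ is normal, there is $\delta>0$ such that $\psi(y)<1/2$ for every positive contraction $y\in N$ with $\tau(y)<\delta$. By Kaplansky's density theorem, we can choose $x\in J$ with $0\le x\le z$ and $\tau(z-x)<\delta$. Conjugation by $e^{isa}$ preserves $\tau$, so we have a contradiction.

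\smallskip
\emph{Step 5: traces.} Let $\mathcal E$ be the set of infinite dimensional extremal traces of $D$. A trace $\sigma\in\mathcal E$ does not vanish on $I$, because $D/I$ is subhomogeneous. By Step 2, $\sigma(a^2)\ne0$ for some diffuse $a$. By Proposition \ref{central}, $\sigma$ is not amenable. So Lemma \ref{gap} applies, and $Nz_\sigma$ is a nonamenable $\mathrm{II}_1$ factor. The projections $z_\sigma\le z$ are pairwise orthogonal, so $\mathcal E$ is countable.

Since $D$ is separable, every trace is the barycentre of a probability measure on the extremal traces. The finite dimensional ones vanish on $I$. Hence
\begin{equation}\label{traces}
\begin{gathered}
\text{a trace on $D$ that has norm one on $I$ is}\\
\text{a countable convex combination of elements of }\mathcal E.
\end{gathered}
\end{equation}
Applying this to $\tau(z\,\cdot)/\tau(z)$, we get $z=\sum_{\sigma\in\mathcal E}z_\sigma$.

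\smallskip
\emph{Step 6: the simple ideals.} Put $I_\sigma=I\cap Nz_\sigma$. This ideal contains $h_\sigma I$, which is nonzero because $I$ is weakly dense in $Nz$. Any nonzero closed ideal $J_\sigma$ of $I_\sigma$ is an ideal of $D$, so it is weakly dense in the factor $Nz_\sigma$. By Step 4, $\bigoplus_\sigma J_\sigma=I$ for every choice of such ideals, where the sum is a $c_0$-sum. So each $I_\sigma$ is simple and $I=\bigoplus_\sigma I_\sigma$.

A trace on $I_\sigma$ extends to a trace on $D$. By \eqref{traces}, the extension is $\sigma$. So $I_\sigma$ has a unique trace.

\smallskip
\emph{Step 7: the central projections.} Fix $\sigma\in\mathcal E$. By Lemma \ref{rank}, there is a largest projection $q\le z_\sigma$ that is the range projection of an element of $\M_n(\cA)$. It is rational. Its range is invariant under $\cD$, because $z_\sigma y=y$ implies $z_\sigma xy=xy$ for $x\in\cD$. So $q$ commutes with $D$. We claim that $p=z_\sigma-q$ is zero.

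Suppose not. Take a diffuse $a\in\cI$ and put $b=ap\ne0$. By Step 6, $az_\sigma\in I_\sigma$, so $b=az_\sigma-aq$ lies in $\cT$. Choose a representation $\pi$ of $\cT$ with a cyclic unit vector $\xi$ such that $\pi(b)\xi=t\xi$ for some $t\ne0$. Put $H_0=\overline{\pi(D)\xi}$. From $ab=az_\sigma b=b^2$, $zb=b$ and $(a-b)Db=0$ we get
$$\pi(a)\xi=\pi(az_\sigma)\xi=t\xi,\qquad H_0\subset\ran\pi(z),\qquad\pi(a-b)H_0=0.$$
By Lemma \ref{ker}, $\pi$ is finitely correlated and $\xi\in\C^k\otimes K$. Let $U_m$ and $\cV$ be the spaces attached to $\pi$ and $a$ in Section 3.

The simple ideal $I_\sigma$ acts nontrivially, hence faithfully, on $H_0$. Since $0\ne h_\sigma I\subset I_\sigma$, the element $h_\sigma$ acts nontrivially on $H_0$. By Lemma \ref{gap}, $\dim\pi(\cD_m)\xi$ grows exponentially. Each of the finitely many letters acts as a polynomial, so $\pi(\cD_m)\xi\subset U_{C(m+1)}$ for a constant $C$. By Lemma \ref{spec}(3), orthogonality to $\cV$ imposes only polynomially many linear conditions on this space. Hence
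$$Z=\pi(\cD)\xi\cap\cV^\perp$$
is infinite dimensional.

By Lemma \ref{spec}(2), the kernel of $\pi(a)$ in $H_0$ is finite dimensional. So there is a nonzero vector $\eta\in\pi(a)Z\subset Z$. Recall that $\pi(a)=\tilde a$ on $\cV^\perp$. Hence $\eta\in\ran\tilde z$, and the vectors $\eta_s=e^{is\tilde a}\eta=e^{is\pi(a)}\eta$ lie in $H_0$. They tend weakly to $0$ by Lemma \ref{spec}(1). Since $\pi(a-b)\eta_s=0$, \eqref{cpt} gives
$$\|(\tilde a-\tilde b)\eta\|=\|(\tilde a-\tilde b)\eta_s\|\longrightarrow0.$$
Thus $\tilde a(\tilde z-\tilde p)\eta=0$. As $a$ is injective on $z\cH$, we conclude that $\eta=\tilde p\eta$.

The vector $\eta$ lies in some $U_m$. So one of its components, with respect to a basis of $E$, is a nonzero finitely supported vector in $p\cH$. Lemma \ref{model}(2) gives a nonzero $y\in\M_n(\cA)$ with $py=y$. This contradicts the maximality of $q$, and proves the claim.

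So $z_\sigma=q$. By Lemmas \ref{model}(3) and \ref{rank}, $z_\sigma\in\M_n(\mathfrak A)$ and $\tau(z_\sigma)\in\mathsf S$. In particular $\tau(z_\sigma)\ge w$, so $\mathcal E$ has $\ell\le n/w$ elements. Numbering them $1,\dots,\ell$, we obtain all assertions of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
The number $g_m(\pi)$ is the squared Hilbert--Schmidt norm of $\pi$, viewed as a map from $(\cD_m,\|\cdot\|_2)$ to a fixed finite dimensional Hilbert space. If $\pi$ extends to $D$, then $g_m(\pi)=O(m^3)$ by Theorem \ref{rd}, so $g_m(\pi)^{1/m}\to1$. Conversely, for $x\in\cD_m$ and $j\ge1$ we have
$$\|\pi(x)\|^{2j}=\|\pi((x^*x)^j)\|\le(n\,g_{2jm}(\pi))^{1/2}\|x\|^{2j}.$$
So the growth condition gives $\|\pi(x)\|\le\|x\|$.

By Theorem \ref{main}, each of (1), (2) and (3) is now equivalent to the condition that $\ell=1$ and $D=I_1$. Also (4) implies (1) by \cite{R25}.

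Assume that $D=I_1$. For a finite set $X\subset\cD$ of self-adjoint elements, put $t_X=\sum_{x\in X}(x\otimes1-1\otimes x)^2$. Suppose that no $t_X$ is invertible in $D\otimes_{\min}D^{\mathrm{op}}$. By compactness, some state vanishes on all $t_X$. Such a state has the form $\sigma^\sharp$ for a trace $\sigma$. But the only trace of $D$ is not amenable, by Step 5. So some $t_X$ is invertible, and then $\Lambda(t_X)$ is Fredholm by \eqref{ao}.

Since $N$ is a factor, we can enlarge $X$ so that $\ker\Lambda(t_X)=\C1$. We may also assume that $X$ contains a diffuse element. There is then a constant $C$ with
$$\|b-\tfrac1n\tau(b)1\|_2^2\le C\sum_{x\in X}\|xb-bx\|_2^2\qquad(b\in D).$$
By \cite[Theorem 1.1]{ACW26}, an infinite dimensional algebra $C^*(1,X)$ with a faithful trace is selfless if it satisfies this inequality and if $\|b\|/\|b\|_2$ is bounded by a polynomial in the degree of $b$ in $X$. The latter holds by Theorem \ref{rd}. The same argument applies to all larger $X$. Selflessness passes to closures of increasing unions \cite{R25}, so (4) follows.
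\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Apply Theorem \ref{main} with $F\subset\mathbb Z_2*\mathbb Z_3$ and $n=1$. Suppose first that $\ell=0$. Then $\cD$ is a domain satisfying a polynomial identity, so by Posner's theorem it has a skew field of fractions.

Fix a bi-invariant order on $F$. The leading group elements of the nonzero members of $\cD$ commute with each other, since otherwise $\cD$ would contain a free algebra on two generators. So they lie in a cyclic group. They therefore define a discrete valuation on the skew field, with residue field $\C$. If the valuation is trivial, then $\cD=\C$. Otherwise the Laurent polynomials in a uniformizer are dense in the skew field. In both cases $\cD$ is commutative, contrary to assumption.

So $\ell\ge1$, and $z_1\in L(F)$ is the range projection of some $y\in\C[\mathbb Z_2*\mathbb Z_3]$. The conditional expectation of $yy^*$ onto $L(F)$ is a nonzero element $y'\in\C F$ with $z_1y'=y'$. By Linnell's theorem \cite{L93}, every nonzero element of $\C F$ has dense range in $\ell^2(F)$. Hence $z_1=1$.

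Thus $N$ is a nonamenable factor and $I_1$ has finite codimension. Since $I_1$ is weakly dense, it meets every nonzero closed ideal of $D$. Since it is simple, it is contained in each of them.
\end{proof}

Finally, we check that Corollary \ref{crit} gives back Ivanov's simplicity criterion. Take $\cD=\cA$ in the setting of Theorem \ref{ivanov}. On the $i$-th summand of $A_1$, the sum of $cc^*$ over the letters $c$ of $A_1$ equals $n_i^2/\alpha_i-1$, and similarly for $A_2$. Put
$$\lambda_{ij}=\Big(\frac{n_i^2}{\alpha_i}-1\Big)\Big(\frac{m_j^2}{\beta_j}-1\Big),\qquad\text{so that}\quad\lambda_{ij}>1\iff\frac{\alpha_i}{n_i^2}+\frac{\beta_j}{m_j^2}<1.$$
Summing over one letter at a time, we get $g_{2m}(\pi)\ge(\min_{i,j}\lambda_{ij})^m$ for every $\pi$. If all $\lambda_{ij}>1$, then $M$ is a factor by \cite{D93}, so $\mathfrak A$ is simple with a unique trace.

If some $\lambda_{ij}\le1$, then $n_i=1$ or $m_j=1$. The two summands then define a representation $\pi$ of $\cA$ of dimension $\max(n_i,m_j)$, with $g_m(\pi)=O(m)$. It extends to $\mathfrak A$, and is the matrix quotient in Theorem \ref{ivanov}.

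\end{document}
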